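# Metrics on Spaces of Representations

Claude

*Autonomous unpublished manuscript*

**Abstract.** Rieffel showed that a Lipschitz seminorm can be recovered from its metric on the whole state space exactly when it is lower semicontinuous, and that the pure states do not suffice. We determine when the representations suffice. A matrix Lipschitz seminorm on a unital $C^*$-algebra is recovered from the distances between representations if and only if it is lower semicontinuous and satisfies the Leibniz inequality. The same two conditions characterize the seminorms given by Dirac operators, which answers a question of Rieffel. The main step is that the Leibniz inequality, imposed at all matrix levels, forces the seminorm to be the norm of a derivation. For Lip-norms the Dirac operator can be chosen with compact resolvent so as to reproduce any finite number of levels exactly. An example shows that this cannot always be done for all levels at once.

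---

Let $\mathcal A$ be a dense unital $*$-subalgebra of a $C^*$-algebra $A$. Following Connes [Co], one uses a seminorm $L$ on $\mathcal A$ to define a metric on the state space by
$$\rho_L(\mu,\nu)=\sup\{|\mu(a)-\nu(a)| : L(a)\le 1\}. \tag{0.1}$$
Theorem 4.1 of Rieffel's paper [R2], proved there for all order-unit spaces, says that the formula
$$L(a)=\sup\{|\mu(a)-\nu(a)|/\rho_L(\mu,\nu) : \mu\ne\nu\} \tag{0.2}$$
holds for self-adjoint $a$ when $L$ is lower semicontinuous. Wu [Wu, Theorem 4.4] extended this to compatible families of seminorms on the matrix algebras $M_n(\mathcal A)$. He replaced the states by the matrix-valued unital completely positive maps, with the metric
$$\rho_L(\varphi,\psi)=\sup\{\|\varphi(a)-\psi(a)\| : a\in M_n(\mathcal A),\ L(a)\le 1,\ n\ge1\}. \tag{0.3}$$

Both theorems use an entire convex set of states, whereas an ordinary Lipschitz constant is computed from points alone. The pure states cannot serve as the points in general: Example 7.1 of [R2] shows that they fail already for a Dirac operator on $\mathbb C^3$. The same example rules out the irreducible representations.

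We take as points all the representations of $A$. These form the boundary of the set of unital completely positive maps in the sense of dilation theory [DM], being the maps which have only trivial dilations. So we set
$$L^r(a)=\sup\{\|\pi(a)-\sigma(a)\|/\rho_L(\pi,\sigma)\}, \tag{0.4}$$
where $\pi$ and $\sigma$ range over pairs of distinct representations of $A$ on a common Hilbert space.

For self-adjoint $a\in\mathcal A$, passing to vector states shows that $L^r(a)$ is at most the right side of (0.2), which is at most $L(a)$. Thus $L=L^r$ is a stronger conclusion than that of Rieffel. Compressing to finite-dimensional subspaces shows that it is also stronger than that of Wu. Our main theorem (Theorem 4.1) states that for a matrix Lipschitz seminorm the following are equivalent:

* $L=L^r$;
* $L$ is lower semicontinuous, and $L(ab)\le L(a)\|b\|+\|a\|L(b)$ at every matrix level;
* $L(a)=\|[D,\pi(a)]\|$ for a representation $\pi$ and a self-adjoint operator $D$.

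For arbitrary $L$, formula (0.4) gives the largest lower semicontinuous Leibniz seminorm below $L$. We need no compactness, finite diameter or separability.

The theorem answers the matrix form of Question 6.3 of [R2], which asks what makes a seminorm Leibniz. It also answers Question 11.1 there, which asks which seminorms come from Dirac operators, and the matrix problem stated just after it. For a single seminorm the answer can be stated without matrices (Theorem 5.1).

Rieffel settled the order-unit case of Question 11.1 in Appendix 2 of [R3]. His construction passes through functions on the state space, and so it does not represent $\mathcal A$ as an algebra. In Section 2 of [R5] he noted that no effective characterization was known of the Leibniz seminorms which come from derivations; see also [BC]. Seminorms defined by pairs of $*$-homomorphisms have recently been studied by Jekel and Landry [JL], who observe that they are Leibniz and that they are related to commutator seminorms. Our concern is the converse direction.

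The heart of the proof is in Sections 2 and 3, where we construct a derivation from the Leibniz inequality alone. The result is similar in spirit to the characterization of operator algebras in [BRS] and to that of completely Dirichlet forms in [CS], but we use neither. In Section 4 lower semicontinuity allows us to pass from the derivation to a Dirac operator.

The last two sections concern compactness of the resolvent. Rieffel asked in [R4] which compact metric spaces come from spectral triples, and Christensen and Ivan [CI] showed that all do. We prove the non-commutative counterpart (Theorem 6.2). We then show that its one restriction, on the number of matrix levels, cannot be removed (Theorem 7.1). We do not consider summability.

## 1. Recollections on matrix seminorms

Throughout, $\mathcal A$ is a unital $*$-algebra with a $C^*$-norm, and $A$ is its completion. Representations are unital $*$-representations. Linear maps are applied to matrices entry by entry, without change of notation. Inner products are linear in the first variable. We write $\operatorname{Re}y=(y+y^*)/2$, and $\max(h)$ for the top of the spectrum of a self-adjoint element $h$.

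**1.1 Definition.** A *matrix Lipschitz seminorm* on $\mathcal A$ is a family of finite seminorms on the spaces $M_n(\mathcal A)$, all denoted by $L$, such that $L(1)=0$ and
$$L(a\oplus b)=L(a)\vee L(b),\qquad L(\alpha a\beta)\le\|\alpha\|L(a)\|\beta\|,\qquad L(a^*)=L(a),$$
where $\alpha$ and $\beta$ are scalar matrices of suitable sizes. We call $L$ *Leibniz* if
$$L(ab)\le L(a)\|b\|+\|a\|L(b)$$
for all $n$ and all $a,b\in M_n(\mathcal A)$. We call $L$ *lower semicontinuous* if its unit ball in each $M_n(\mathcal A)$ is relatively norm-closed.

This is the definition of [Wu], except that we allow any null space containing the scalars. Rectangular matrices are included by padding with zeros. We have $L(a)\le\sum L(a_{ij})$, so $L$ vanishes on scalar matrices. The self-adjoint matrix $\left(\begin{smallmatrix}0&a\\a^*&0\end{smallmatrix}\right)$ has the same seminorm as $a$.

As in Section 4 of [R2], the *closure* $\bar L$ is the Minkowski functional on $M_n(A)$ of the norm closure of the unit ball of $L$. It may take the value $+\infty$. It is the largest lower semicontinuous seminorm on $M_n(A)$ which is dominated by $L$ on $M_n(\mathcal A)$, and it extends $L$ when $L$ is lower semicontinuous. The bipolar theorem gives
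$$\bar L(a)=\sup\{|\psi(a)| : \psi\in M_n(A)',\ |\psi|\le L \text{ on } M_n(\mathcal A)\}. \tag{1.2}$$

We will use two representation theorems. The first is Ruan's theorem [Ru]. Applied to the quotient of $\mathcal A$ by the null space of $L$, it gives a linear map $\Psi_0:\mathcal A\to B(\mathcal H)$ with $\|\Psi_0(a)\|=L(a)$ for all matrices $a$. The second is the GNS construction for $M_n(B)$, where $B$ is a unital $C^*$-algebra. Every functional of norm at most $1$ on $M_n(B)$ has the form $x\mapsto\langle\theta(x)v,w\rangle$, where $\theta$ represents $B$ on a space $\mathcal K$ and $v,w\in\mathcal K^n$ have norm at most $1$. For a state one can take $v=w$.

Now let $\pi$ be a representation of $A$, and let $D$ be a self-adjoint operator on the same space. We let $D$ act diagonally on $n$-tuples of vectors. For $a\in M_n(A)$ we set $L_D(a)=\|[D,\pi(a)]\|$ if $\pi(a)$ preserves the domain of $D$ and the commutator is bounded. Otherwise we set $L_D(a)=+\infty$. It is well known that
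$$L_D(a)=\sup_{t\ne0}\|e^{itD}\pi(a)e^{-itD}-\pi(a)\|/|t|. \tag{1.3}$$
To see this, differentiate $\langle\pi(a)e^{-itD}\xi,e^{-itD}\eta\rangle$ for $\xi,\eta$ in the domain of $D$. The right side of (1.3) is then seen to be the norm of the form $\langle\pi(a)\xi,D\eta\rangle-\langle\pi(a)D\xi,\eta\rangle$. If this form is bounded, then $\pi(a)\xi$ lies in the domain of $D^*=D$.

Thus $L_D$ is lower semicontinuous and Leibniz. A direct sum of operators gives the supremum of their seminorms. An inequality $L_D\le L$ will always refer to matrices over $\mathcal A$.

In (0.4) a pair at infinite distance contributes $0$. The following lemma contains the easy part of the main theorem.

**1.4 Lemma.** *Let $L$ be a matrix Lipschitz seminorm.*

1. *$L^r$ is a supremum of seminorms $L_T$ with $T$ bounded and self-adjoint and $L_T\le L$. In particular, $L^r$ is lower semicontinuous and Leibniz, and $L^r\le\bar L$.*
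2. *If $L_D\le L$, then $L_D\le L^r$ on every $M_n(A)$.*

*Proof.* If $0<\rho_L(\pi,\sigma)<\infty$, use the representation $\pi\oplus\sigma$ and the operator $T=\rho_L(\pi,\sigma)^{-1}\left(\begin{smallmatrix}0&1\\1&0\end{smallmatrix}\right)$. Then $L_T(a)$ is the quotient appearing in (0.4). This gives the first statement.

For the second, set $\pi_t=e^{itD}\pi(\cdot)e^{-itD}$. By (1.3) we have $\rho_L(\pi_t,\pi)\le|t|$. Hence $\|\pi_t(a)-\pi(a)\|\le|t|L^r(a)$, and we apply (1.3) again. ∎

## 2. A product rule from the Leibniz inequality

In this section $L$ is a Leibniz matrix Lipschitz seminorm, not necessarily lower semicontinuous. We call a linear map $\Psi:\mathcal A\to B(\mathcal H)$ *admissible* if $\Psi(a^*)=\Psi(a)^*$ and $\|\Psi(a)\|\le L(a)$ for all matrices $a$.

**2.1 Lemma.** *For each self-adjoint $c\in M_N(\mathcal A)$ there are an admissible $\Psi$ and a unit vector $\xi\in\mathcal H^N$ such that $\Psi(c)\xi=L(c)\xi$.*

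*Proof.* With $\Psi_0$ from Ruan's theorem, the map
$$\Psi_1(a)=\begin{pmatrix}0&\Psi_0(a)\\ \Psi_0(a^*)^*&0\end{pmatrix}$$
is admissible, and $\|\Psi_1(c)\|=L(c)$. Choose a state whose value at $\Psi_1(c)$ is $\pm L(c)$, and write it as $\langle\theta(\cdot)\xi,\xi\rangle$. Then $\Psi=\pm\theta\circ\Psi_1$ has the required property. ∎

Given an admissible $\Psi$ and a unital completely positive map $\Phi:A\to B(\mathcal H)$, we set
$$R(a,b)=\Psi(ab)-\Phi(a)\Psi(b)-\Psi(a)\Phi(b).$$
Our aim is to choose $\Psi$ and $\Phi$ so that $R=0$. Notice that
$$\|R(a,b)\|\le 2\big(L(a)\|b\|+\|a\|L(b)\big)$$
for every choice. The next lemma is the only other place in the construction where the Leibniz inequality is used.

**2.2 Lemma.** *Let $c,\Psi,\xi$ be as in Lemma 2.1, with $\ell=L(c)>0$. There is a unital completely positive $\Phi:A\to B(\mathcal H)$ such that*
$$\sum_{i,j}\langle R(c_{ip},c_{qj})\xi_j,\xi_i\rangle=0\qquad(1\le p,q\le N).$$

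*Proof.* Set $\psi(y)=\langle\Psi(y)\xi,\xi\rangle$ for $y\in M_N(\mathcal A)$. We claim that for all scalar $N\times N$ matrices $X$ and $Z$ with $Z=Z^*$,
$$\psi(Xc+cX^*+cZc)\le 2\ell\,\max\big(\operatorname{Re}(X+cZ)\big). \tag{2.3}$$
Both sides are positively homogeneous in $(X,Z)$, so we may assume that $\|Z\|\le1$. For $\varepsilon>0$ put
$$J=\begin{pmatrix}Z&(1-Z^2)^{1/2}\\(1-Z^2)^{1/2}&-Z\end{pmatrix},\qquad E=\begin{pmatrix}1_N&0\end{pmatrix},\qquad u=(1+\varepsilon X)E+\varepsilon cEJ.$$
Then $J$ is a self-adjoint unitary, $EJE^*=Z$, and $L(u)\le\varepsilon\ell$. Multiplying out gives
$$uu^*=1+2\varepsilon\operatorname{Re}(X+cZ)+O(\varepsilon^2),$$
$$uJu^*=(1+\varepsilon X)Z(1+\varepsilon X)^*+2\varepsilon c+\varepsilon^2(Xc+cX^*+cZc).$$
The first term of $uJu^*$ is a scalar matrix. So the Leibniz inequality for the product of $u$ and $Ju^*$ gives
$$\begin{aligned}2\varepsilon\ell+\varepsilon^2\psi(Xc+cX^*+cZc)&\le L(uJu^*)\le2\varepsilon\ell\|u\|\\&=2\varepsilon\ell\big(1+\varepsilon\max(\operatorname{Re}(X+cZ))+O(\varepsilon^2)\big).\end{aligned}$$
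On comparing the coefficients of $\varepsilon^2$ we obtain (2.3).

It follows from (2.3) that
$$\operatorname{Re}(X+cZ)\mapsto\psi(Xc+cX^*+cZc)/(2\ell)$$
is a well-defined real-linear functional, dominated by the sublinear functional $\max$. By the Hahn–Banach theorem it extends, with the same domination, to the self-adjoint part of $M_N(A)$. A functional dominated by $\max$ is a state. Call this state $\varphi$. Taking first $Z=0$, then $X=0$, and extending by linearity, we find that
$$\varphi(X)=\langle X\xi,\xi\rangle,\qquad \psi(cZc)=\ell\,\varphi(cZ+Zc)$$
for all scalar matrices $X$ and $Z$.

Write $\varphi=\langle\theta(\cdot)\zeta,\zeta\rangle$, with $\theta$ a representation of $A$. By the first identity the families $(\xi_i)$ and $(\zeta_i)$ have the same Gram matrix. So there is a partial isometry $V$, with initial space the span of the $\xi_i$, such that $V\xi_i=\zeta_i$. Choose any state $\mu$ of $A$, and set
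$$\Phi(a)=V^*\theta(a)V+\mu(a)(1-V^*V).$$
Then $\varphi=\langle\Phi(\cdot)\xi,\xi\rangle$. For the matrix unit $Z=e_{pq}$ the second identity reads
$$\sum_{i,j}\langle\Psi(c_{ip}c_{qj})\xi_j,\xi_i\rangle=\sum_i\langle\Phi(c_{ip})\,\ell\xi_q,\xi_i\rangle+\sum_j\langle\Phi(c_{qj})\xi_j,\ell\xi_p\rangle.$$
We conclude by substituting $\ell\xi_q=\sum_j\Psi(c_{qj})\xi_j$ and $\ell\xi_p=\sum_i\Psi(c_{ip})^*\xi_i$. ∎

The lemma gives only finitely many relations. To obtain all of them, we attach to $c$ a large tree of small entries.

**2.4 Proposition.** *There are an admissible $\Psi$ and a unital completely positive $\Phi$, on the same Hilbert space, such that $\|\Psi(a)\|=L(a)$ for every matrix $a$ over $\mathcal A$, and*
$$\Psi(ab)=\Phi(a)\Psi(b)+\Psi(a)\Phi(b)\qquad(a,b\in\mathcal A). \tag{2.5}$$

*Proof.* Since we can take direct sums, it suffices to fix a self-adjoint $c\in M_n(\mathcal A)$ with $L(c)=1$, and to find a pair satisfying (2.5) with $\|\Psi(c)\|=1$.

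Fix a finite set $F$ of self-adjoint elements of $\mathcal A$ and an integer $k\ge1$. Let $W$ be the set of words of length at most $k$ in the alphabet $F$, including the empty word $\emptyset$. We write $b\cdot w$ for the word $w$ preceded by the letter $b$. For $w=(b_1,\dots,b_m)$ we set $\Psi_w=\Psi(b_1)\cdots\Psi(b_m)$.

For $s>0$ define a self-adjoint matrix $c_s$, with $n\times n$ blocks indexed by $W\times W$, as follows:

* the $(\emptyset,\emptyset)$ block is $c$;
* the $(b\cdot w,w)$ and $(w,b\cdot w)$ blocks are $s\,b\,1_n$, for $b\in F$ and $|w|<k$;
* all other blocks are $0$.

Below, the constants in $O(\cdot)$ depend only on $c$, $F$ and $k$. With $\ell=L(c_s)$ we have $1\le\ell\le1+O(s)$.

Apply Lemmas 2.1 and 2.2 to $c_s$. We obtain $\Psi$, $\Phi$ and a unit vector $(\xi_w)_{w\in W}$ with $\xi_w\in\mathcal H^n$, all depending on $s$. Put $\xi_w=0$ for $|w|>k$. For $|w|<k$ the eigenvector equation gives
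$$\ell\xi_{b\cdot w}=s\Psi(b)\xi_w+s\sum_{b'\in F}\Psi(b')\xi_{b'\cdot b\cdot w}. \tag{2.6}$$

Let $m_j=\max\{\|\xi_w\|:|w|=j\}$ and $C=\sum_{b\in F}L(b)$. Then $m_j\le sC(m_{j-1}+m_{j+1})$ for $1\le j\le k$, and $m_{k+1}=0$. If $sC\le1/2$, downward induction on $j$ gives $m_j\le2sC\,m_{j-1}$. Hence $\xi_w=O(s^{|w|})$. Set $\eta=\xi_\emptyset$. From (2.6) and induction on $|w|$ we now get
$$s^{-|w|}\xi_w=\Psi_w\eta+O(s).$$

Let $a,b\in F$, let $|v|,|w|<k$, and let $1\le i,j\le n$. We use the identity of Lemma 2.2 with $p=(a\cdot v,i)$ and $q=(b\cdot w,j)$. Column $p$ of $c_s$ has the entry $sa$ at $(v,i)$. Its other non-zero entries are $O(s)$ and occur at words of length $|v|+2$. Row $q$ is similar. Therefore
$$s^2\langle R(a,b)\xi_{w,j},\xi_{v,i}\rangle=O(s^{|v|+|w|+4}).$$
Using also the eigenvector equation at $\emptyset$, we arrive at
$$\|\eta\|=1+O(s),\qquad \Psi(c)\eta=\eta+O(s),\qquad\langle R(a,b)\Psi_w\eta_j,\Psi_v\eta_i\rangle=O(s). \tag{2.7}$$

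For each pair $(F,k)$ choose $s$ so that all the errors in (2.7) are less than $1/k$. Form the ultraproduct of the Hilbert spaces along an ultrafilter containing all tails of the directed set of pairs $(F,k)$. Since $\|\Psi(a)\|\le L(a)$ and $\|\Phi(a)\|\le\|a\|$, the maps pass to the ultraproduct. There they are again admissible and unital completely positive, respectively. The relations (2.7) now hold without error, for all self-adjoint $a,b$ and all words $v,w$ in self-adjoint elements.

The closed span of the vectors $\Psi_w\eta_j$ reduces $\Psi(\mathcal A)$. Restrict $\Psi$ to this subspace and compress $\Phi$ to it. The new $R$ is the compression of the old one, and so it vanishes. Finally, $\Psi(c)\eta=\eta$ shows that $\|\Psi(c)\|=1$. ∎

## 3. Leibniz seminorms come from derivations

We next dilate $\Phi$ to a representation, and extend $\Psi$ without increasing its norm.

**3.1 Theorem.** *A matrix Lipschitz seminorm $L$ on $\mathcal A$ is Leibniz if and only if there are a representation $\pi$ of $A$ on a Hilbert space $\mathcal K$ and a linear map $\delta:\mathcal A\to B(\mathcal K)$ such that*
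$$\delta(ab)=\pi(a)\delta(b)+\delta(a)\pi(b),\qquad\delta(a^*)=\delta(a)^*,$$
*and $L(a)=\|\delta(a)\|$ for every matrix $a$ over $\mathcal A$.*

*Proof.* The sufficiency is clear. For the necessity, take $\Psi$ and $\Phi$ on $\mathcal H$ from Proposition 2.4. Write the minimal Stinespring dilation of $\Phi$, on $\mathcal K=\mathcal H\oplus\mathcal H'$, as
$$\pi(a)=\begin{pmatrix}\Phi(a)&B(a)\\C(a)&G(a)\end{pmatrix},\qquad B(a)=C(a^*)^*.$$
By minimality, the linear span $\mathcal H'_0$ of $C(\mathcal A)\mathcal H$ is dense in $\mathcal H'$. Since $\pi$ is multiplicative,
$$\Phi(ab)=\Phi(a)\Phi(b)+B(a)C(b),\qquad C(ab)=C(a)\Phi(b)+G(a)C(b). \tag{3.2}$$
Expand $\Psi((ab)c)$ and $\Psi(a(bc))$ by (2.5), and equate the results. With (3.2) this gives
$$B(a)C(b)\Psi(c)=\Psi(a)B(b)C(c).$$
Equivalently, for $a,b,c\in\mathcal A$ and $\xi,\eta\in\mathcal H$,
$$\langle C(b)\Psi(c)\xi,\,C(a)\eta\rangle=\langle C(c)\xi,\,C(b^*)\Psi(a)\eta\rangle. \tag{3.3}$$

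We define a linear operator $\Psi'(b)$ from $\mathcal H_0'$ to itself by
$$\Psi'(b)\,C(c)\xi=-C(b)\Psi(c)\xi. \tag{3.4}$$
If $\sum C(c_i)\xi_i=0$, then (3.3) shows that $\sum C(b)\Psi(c_i)\xi_i$ is orthogonal to $\mathcal H'_0$, and hence is $0$. So $\Psi'(b)$ is well defined. It is linear in $b$, and (3.3) says that $\langle\Psi'(b)x,y\rangle=\langle x,\Psi'(b^*)y\rangle$ for $x,y\in\mathcal H_0'$.

To bound $\Psi'$ we use an iteration familiar from the theory of symmetrizable operators [La]. Let $b\in M_n(\mathcal A)$ be self-adjoint. Then $S=\Psi'(b)$ is a symmetric operator on $(\mathcal H_0')^n$. Let $x$ be a unit vector in that space. By (3.4) we have $Sx=C(b)y$ for some $y\in\mathcal H^n$, and also $SC(b)=-C(b)\Psi(b)$. Hence
$$\|S^mx\|\le\|b\|\,\|y\|\,L(b)^{m-1}\qquad(m\ge2).$$
On the other hand, $\|S^mx\|^2=\langle S^{2m}x,x\rangle\le\|S^{2m}x\|$. Thus $\|Sx\|\le\|S^mx\|^{1/m}$ whenever $m$ is a power of $2$. Letting $m\to\infty$ gives $\|Sx\|\le L(b)$. For general $b$ we apply this to $\left(\begin{smallmatrix}0&b\\b^*&0\end{smallmatrix}\right)$. So $\Psi'$ extends to an admissible map into $B(\mathcal H')$.

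Set $\delta=\Psi\oplus\Psi'$. Then $\|\delta(a)\|=L(a)$ for all matrices $a$. It remains to compute
$$\pi(a)\delta(b)+\delta(a)\pi(b)=\begin{pmatrix}\Phi(a)\Psi(b)+\Psi(a)\Phi(b)&B(a)\Psi'(b)+\Psi(a)B(b)\\C(a)\Psi(b)+\Psi'(a)C(b)&G(a)\Psi'(b)+\Psi'(a)G(b)\end{pmatrix}.$$
The upper left entry is $\Psi(ab)$. The lower left entry vanishes by (3.4), and on taking adjoints we see that the upper right entry vanishes too. For the last entry, (3.2), (3.4) and (2.5) give
$$\Psi'(a)G(b)C(c)=\Psi'(a)\big(C(bc)-C(b)\Phi(c)\big)=-C(a)\Phi(b)\Psi(c),$$
$$G(a)\Psi'(b)C(c)=-G(a)C(b)\Psi(c).$$
The sum of these is $-C(ab)\Psi(c)=\Psi'(ab)C(c)$, as required. ∎

In particular, the "strong" Leibniz property of [R5] is automatic in this setting, because $\delta(a^{-1})=-\pi(a^{-1})\delta(a)\pi(a^{-1})$.

**3.5 Corollary.** *If $L$ is a Leibniz matrix Lipschitz seminorm and $a$ is invertible in $M_n(\mathcal A)$, then $L(a^{-1})\le\|a^{-1}\|^2L(a)$.*

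**3.6 Example.** The axiom $L(a^*)=L(a)$ cannot be omitted. Let $P$ be the projection of $L^2(\mathbb T)$ onto the Hardy space, and set $L(f)=\|(1-P)fP\|$ for matrices $f$ over $C(\mathbb T)$. The other axioms and the Leibniz inequality hold. But $L(z)=0$ and $L(z^{-1})=1$, so $L$ is not the norm of any derivation. Related one-sided seminorms are studied in [R6].

## 4. Recovering $L$ from the representations

We can now state our main theorem.

**4.1 Theorem.** *For a matrix Lipschitz seminorm $L$ on $\mathcal A$ the following conditions are equivalent.*

1. *$L=L^r$ on every $M_n(\mathcal A)$.*
2. *$L$ is lower semicontinuous and Leibniz.*
3. *There are a faithful representation of $A$ and a self-adjoint operator $D$ such that $L=L_D$ on every $M_n(\mathcal A)$.*

We saw in Section 1 that each of conditions 1 and 3 implies condition 2. The converses follow from the next theorem, which also identifies the full domain of the commutator seminorm.

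**4.2 Theorem.** *Let $L$ be a matrix Lipschitz seminorm on $\mathcal A$. If $L$ is Leibniz, then there are a faithful representation of $A$ and a self-adjoint operator $D$ such that*
$$L_D=L^r=\bar L\quad\text{on every }M_n(A).$$
*For arbitrary $L$, the restriction of $L^r$ to matrices over $\mathcal A$ is the largest lower semicontinuous Leibniz matrix Lipschitz seminorm dominated by $L$.*

The derivation of Theorem 3.1 need not be a commutator. We implement only the part of it which is detected by a given norm-continuous functional. The construction is a variant of the usual implementation of a derivation in a cyclic representation [BR, Section 3.2]. Here we allow different representations on the two sides.

**4.3 Lemma.** *Let $L$ be Leibniz, let $\psi\in M_n(A)'$ satisfy $|\psi|\le L$ on $M_n(\mathcal A)$, and let $\varepsilon>0$. There are a representation of $A$ and a self-adjoint operator $D$ such that $L_D\le L$ at all levels, and $|\psi(a)|\le(1+\varepsilon)L_D(a)$ for all $a\in M_n(A)$.*

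*Proof.* Take $\pi$ and $\delta$ from Theorem 3.1. The functional $\delta(a)\mapsto\psi(a)$ is well defined and has norm at most $1$. Extend it to $M_n(B(\mathcal K))$ with the same norm, and write it as $\langle\theta(\cdot)v,w\rangle$ with $\|v\|,\|w\|\le1$. After replacing $\pi$ and $\delta$ by $\theta\circ\pi$ and $\theta\circ\delta$, we have $\|\delta(\cdot)\|\le L$ at all levels, and
$$\psi(a)=\langle\delta(a)v,w\rangle\qquad(a\in M_n(\mathcal A)).$$
Since $\psi$ is bounded, we can also write $\psi=\langle\sigma(\cdot)v',w'\rangle$ for a representation $\sigma$ of $A$. By rescaling $v'$ and $w'$ we arrange that $\|v'\|\le\varepsilon$. Comparing the two expressions gives
$$\langle\delta(b)v_j,w_i\rangle=\langle\sigma(b)v'_j,w'_i\rangle\qquad(b\in\mathcal A).$$

Let $\mathcal H_1$ be the closure of the space of vectors
$$x=x'\oplus x''=\sum_j\pi(a_j)v_j\oplus\sum_j\sigma(a_j)v_j',\qquad a_j\in\mathcal A.$$
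Let $\mathcal H_2$ be the closed span of the vectors $\pi(b)w_i$, and let $P$ be the projection onto $\mathcal H_2$. The restrictions of $\pi\oplus\sigma$ to $\mathcal H_1$ and of $\pi$ to $\mathcal H_2$ are representations $\pi_1$ and $\pi_2$ of $A$. For $x$ as above, set
$$Tx=P\sum_j\delta(a_j)v_j.$$
The derivation identity gives, for $b\in\mathcal A$,
$$\langle Tx,\pi(b^*)w_i\rangle=\langle\sigma(b)x'',w_i'\rangle-\langle\delta(b)x',w_i\rangle. \tag{4.4}$$
The right side is a continuous function of $x$, and the vectors $\pi(b^*)w_i$ span a dense subspace of $\mathcal H_2$. So $T$ is well defined and closable. From now on $T$ denotes its closure, for which (4.4) remains true.

For $a\in\mathcal A$ define $\Delta(a):\mathcal H_1\to\mathcal H_2$ by $\Delta(a)x=P\delta(a)x'$. On the initial domain we have
$$T\pi_1(a)-\pi_2(a)T=\Delta(a).$$
Since $\Delta(a)$ is bounded, $\pi_1(a)$ preserves the domain of the closure, and the identity holds there. Taking adjoints, we see that $\pi_2(a)$ preserves the domain of $T^*$, and that $T^*\pi_2(a)-\pi_1(a)T^*=-\Delta(a^*)^*$.

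Thus the self-adjoint operator
$$D=\begin{pmatrix}0&T^*\\T&0\end{pmatrix},$$
with the representation $\pi_1\oplus\pi_2$, satisfies $L_D(a)\le L(a)\vee L(a^*)=L(a)$ for all matrices $a$ over $\mathcal A$.

Finally, let $a\in M_n(A)$ with $L_D(a)<\infty$, and let $z=(v_j\oplus v_j')_j\in\mathcal H_1^n$. Then $\|z\|\le1+\varepsilon$, and $Tz=0$ because $\delta(1)=0$. The vector $\pi_1(a)z$ is in the domain of $T$, and (4.4) with $b=1$ gives
$$\langle(T\pi_1(a)-\pi_2(a)T)z,w\rangle=\langle\sigma(a)v',w'\rangle=\psi(a).$$
Hence $|\psi(a)|\le(1+\varepsilon)L_D(a)$. ∎

*Proof of Theorem 4.2.* Suppose that $L$ is Leibniz. Let $D$ be the direct sum of the operators of Lemma 4.3 over all $n$, $\psi$ and $\varepsilon$, together with the zero operator in some faithful representation. Then $L_D\le L$, and $\bar L\le L_D$ by (1.2). By Lemma 1.4,
$$\bar L\le L_D\le L^r\le\bar L.$$

Now let $L$ be arbitrary. By Lemma 1.4, $L^r$ is lower semicontinuous, Leibniz, and dominated by $L$. If $M$ is another such matrix Lipschitz seminorm, then $\rho_M\ge\rho_L$. By the first part, $M=M^r\le L^r$ on matrices over $\mathcal A$. ∎

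Because the equality $L^r=\bar L$ holds on all of $A$, it contains an approximation theorem. Suppose that $A$ is generated by self-adjoint elements $x_1,\dots,x_d$. Jekel and Landry [JL] consider the seminorm
$$L_x(a)=\sup_{\pi\ne\sigma}\frac{\|\pi(a)-\sigma(a)\|}{\max_j\|\pi(x_j)-\sigma(x_j)\|}.$$
For the coordinate functions on a compact subset of $\mathbb R^d$, this is the operator Lipschitz seminorm.

**4.5 Corollary.** *Every $a\in A$ with $L_x(a)\le1$ is a norm limit of polynomials $p$ in $x_1,\dots,x_d$ with $L_x(p)\le1$.*

*Proof.* The formula for $L_x$ defines a Leibniz matrix Lipschitz seminorm $L$ on the algebra of polynomials. Since $L(x_j)\le 1$, we have $\rho_L(\pi,\sigma)=\max_j\|\pi(x_j)-\sigma(x_j)\|$. Thus $L_x=L^r=\bar L$ on $A$. ∎

## 5. A characterization of single Dirac seminorms

We now turn to Question 11.1 of [R2] in its original form, in which only a seminorm on $\mathcal A$ itself is given. In this case we define $\rho_L$ by (0.3) with $n=1$, as in [Ke], and then $L^r$ by (0.4).

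We use the universal derivation $da=1\otimes a-a\otimes1$ into the algebraic tensor product $\mathcal A\otimes\mathcal A$, which is a bimodule under $x(u\otimes v)y=xu\otimes vy$. The inequality in condition 4 below has the form used to describe bimodules which can be represented on Hilbert space [Ma].

**5.1 Theorem.** *Let $L$ be a seminorm on $\mathcal A$ with $L(1)=0$ and $L(a^*)=L(a)$. The following conditions are equivalent.*

1. *$L=L^r$ on $\mathcal A$.*
2. *$L=L_D$ on $\mathcal A$, for some faithful representation and some self-adjoint operator $D$.*
3. *$L$ is lower semicontinuous, and is the first level of a Leibniz matrix Lipschitz seminorm.*
4. *$L$ is lower semicontinuous, and whenever $da=\sum_{i=1}^k x_i(db_i)y_i$ with $a,b_i,x_i,y_i\in\mathcal A$, we have*
$$L(a)\le\Big\|\sum x_ix_i^*\Big\|^{1/2}\,\Big\|\sum y_i^*y_i\Big\|^{1/2}\max_iL(b_i).$$

*Proof.* Condition 1 implies condition 3, since (0.4) makes sense for matrices and defines a Leibniz matrix Lipschitz seminorm. Condition 3 implies condition 2 by Theorem 4.2. Condition 2 implies condition 1 by the proof of Lemma 1.4.

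If condition 2 holds, apply the map $u\otimes v\mapsto\pi(u)[D,\pi(v)]$ to the identity in condition 4. This gives $[D,\pi(a)]=\sum\pi(x_i)[D,\pi(b_i)]\pi(y_i)$, and the inequality follows.

Finally, assume condition 4. Let $\Omega$ be the bimodule generated by $d\mathcal A$. For $\omega\in M_n(\Omega)$ set
$$N(\omega)=\inf\{\|x\|\,\|y\| : \omega=x\,\operatorname{diag}(db_1,\dots,db_k)\,y,\ \ L(b_i)\le1\},$$
where $x$ and $y$ are rectangular matrices over $\mathcal A$. We may normalize so that $\|x\|=\|y\|$. Juxtaposing factorizations then shows that $N$ is a seminorm, and that $N(\omega\oplus\omega')\le N(\omega)\vee N(\omega')$. Clearly $N(u\omega v)\le\|u\|N(\omega)\|v\|$ for matrices $u,v$ over $\mathcal A$. This also gives the reverse inequality for direct sums.

The involution $(u\otimes v)^*=v^*\otimes u^*$ sends $db$ to $-d(b^*)$, and so it preserves $N$. Thus $a\mapsto N(da)$ is a Leibniz matrix Lipschitz seminorm. For $a\in\mathcal A$ the inequality $N(da)\le L(a)$ is immediate, and condition 4 is the reverse inequality. So condition 3 holds. ∎

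If $L$ is given only on the self-adjoint part of $\mathcal A$, the theorem holds with $a$ and the $b_i$ restricted to be self-adjoint. The proof is the same, since taking real parts does not increase a matrix Lipschitz seminorm.

The Leibniz inequality at the first level does not suffice, even when it comes from a derivation into a normed bimodule.

**5.2 Example.** On $\mathbb C^3$ let $L(f)=|f_1-f_3|+|f_2-f_3|$. This is the norm of a derivation into a two-dimensional bimodule with the $\ell^1$-norm. For the minimal projections $e_1,e_2,e_3$ and any $t>0$ we have
$$de_3=-\sum_{i=1}^2\big((te_i)(de_i)(t^{-1}e_3)+(t^{-1}e_3)(de_i)(te_i)\big).$$
With $t=2^{1/4}$, condition 4 would give $L(e_3)\le\sqrt2\,(L(e_1)\vee L(e_2))=\sqrt2$. But $L(e_3)=2$. So $L$ comes from no Dirac operator.

Nor does any fixed number of levels suffice in Theorem 4.1.

**5.3 Example.** Fix $k$, and let $n>4k$. Let the functions on $\{0,1,\dots,n\}$ act diagonally on $\mathbb C^{n+1}$, and let $D=\sum_{i=1}^n(e_{i0}+e_{0i})$. For a matrix-valued function $f$, the number $L_D(f)$ is the larger of the row and column norms of $(f_i-f_0)_{i\ge1}$.

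Let $L(f)$ be the supremum of $L_D(\alpha f\beta)$ over the scalar contractions $\alpha,\beta$ for which $\alpha f\beta$ is $k\times k$. This is a matrix Lipschitz seminorm. To check the direct sum axiom, write $\alpha(f\oplus g)\beta=\alpha_1f\beta_1+\alpha_2g\beta_2$, and use the polar decompositions of the $\alpha_i$ and $\beta_i$. Also, $L$ agrees with $L_D$ through level $k$, and so is Leibniz there.

Let $r$ be the column whose entries are the minimal projections $e_1,\dots,e_n$. Then $L_D(\alpha r)$ is the Hilbert–Schmidt norm of $\alpha$, so $L(r)\le\sqrt k$. But $\|r\|=1$ and $L(r^*r)=\sqrt n>2\sqrt k$. Hence $L$ is not Leibniz, and $L\ne L^r$.

## 6. Compact resolvent

Recall from [R1, Theorem 1.8] that $\rho_L$ gives the state space the weak-$*$ topology exactly when the first condition in the following definition holds.

**6.1 Definition.** A matrix Lipschitz seminorm $L$ is a *matrix Lip-norm* if the image of $\{a\in\mathcal A:L(a)\le1\}$ in $A/\mathbb C1$ is totally bounded. We call a matrix Lip-norm *uniform* if for each $\varepsilon>0$ there are linear maps $\iota,\Theta:\mathcal A\to B(\mathcal K)$, with $\Theta$ bounded and of finite rank, such that
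$$\|a\|\le\|\iota(a)\|,\qquad\|\iota(a)-\Theta(a)\|\le\varepsilon L(a)$$
for all matrices $a$ over $\mathcal A$.

Finite-dimensional approximation which is uniform over the matrix levels is the basis of Kaad's matrix compact quantum metric spaces [Ka].

**6.2 Theorem.** *Let $L$ be a Leibniz matrix Lip-norm on $\mathcal A$, and let $m$ be a positive integer. There are a faithful representation of $A$ on a separable Hilbert space and a self-adjoint operator $D$ with compact resolvent such that $L_D=\bar L$ on $M_n(A)$ for all $n\le m$. If $L$ is uniform, one can take $m=\infty$.*

We first construct an operator with compact resolvent whose seminorm is merely dominated by $L$. The use of approximate units for such a purpose goes back to [BJ].

**6.3 Lemma.** *Let $L$ and $m$ be as in the theorem, and let $\pi$ represent $A$ on a separable space $\mathcal H$. There is a self-adjoint operator $N$ on $\mathcal H$, with compact resolvent, such that $L_N\le L$ at all levels $n\le m$.*

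*Proof.* We use the existence of quasicentral approximate units [Ar] in the following form. Given a finite-rank projection $p$ and finitely many bounded operators, there is a finite-rank $e$ with $p\le e\le1$ whose commutators with those operators are arbitrarily small.

We claim that, given $\varepsilon>0$, such an $e$ can be chosen with $\|[e,\pi(a)]\|\le\varepsilon L(a)$ at all levels $n\le m$.

For finite $m$, apply quasicentrality to a sufficiently fine finite net in the unit ball of $L$ modulo scalars. This gives $\|[e,\pi(a)]\|\le\varepsilon m^{-2}L(a)$ on $\mathcal A$. The claim follows by summing over the entries of a matrix.

For uniform $L$, take $\iota$ and $\Theta$ for $\varepsilon/4$. By the Arveson–Wittstock extension theorem [Pa], the complete contraction $\iota(a)\mapsto\pi(a)$ extends to a complete contraction $\Lambda:B(\mathcal K)\to B(\mathcal H)$. Then $\|\pi(a)-\Lambda\Theta(a)\|\le(\varepsilon/4)L(a)$ at all levels. In particular $\Lambda\Theta(1)=1$. So we can write
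$$\Lambda\Theta(a)=\mu(a)1+\sum_r f_r(a)x_r,$$
where $\mu$ is a state, the sum is finite, and the $f_r$ are bounded functionals vanishing at $1$. By total boundedness, $|f_r|\le CL$ on $\mathcal A$ for some $C$. Multiplying by scalar rows and columns gives $\|f_r(a)\|\le CL(a)$ for all matrices $a$. Hence
$$\|[e,\pi(a)]\|\le\Big(\varepsilon/2+C\sum_r\|[e,x_r]\|\Big)L(a),$$
and the claim follows.

Now choose $e_1,e_2,\dots$ successively by the claim, with $\varepsilon=2^{-j}$ for $e_j$. We require $e_j$ to be the identity on the range of $e_{j-1}$ and on the first $j$ vectors of a fixed basis. The $e_j$ commute, and $\mathcal H$ has an orthonormal basis of joint eigenvectors, each lying in the range of some $e_j$.

On this basis $N=\sum_j(1-e_j)$ defines a diagonal self-adjoint operator. We have $N\ge j$ on the orthogonal complement of the range of $e_j$, so $N$ has compact resolvent. The seminorms of the partial sums are dominated by $L$ at levels $n\le m$, and their unitary groups converge strongly to that of $N$. By (1.3), $L_N\le L$ at those levels. ∎

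*Proof of Theorem 6.2.* Total boundedness implies that $A$ is separable. By Theorem 4.2 and Lemma 1.4, $\bar L$ is a supremum of seminorms $L_T\le L$ with $T$ bounded. By restricting to separable subspaces which reduce both $T$ and the representation, we may assume that all the Hilbert spaces are separable.

Each $L_T$ is continuous and each $M_n(A)$ is separable, so a countable subfamily has the same supremum. Add to this subfamily a faithful separable representation with $T=0$. List the resulting pairs as $(\pi_k,T_k)$, $k\ge1$, with each pair occurring infinitely often.

Take $N_k$ for $\pi_k$ from Lemma 6.3. In the representation $\pi_k\oplus\pi_k$ set
$$D_k=\big((1-\tfrac1k)T_k+\tfrac1kN_k\big)\oplus\big((1-\tfrac1k)T_k-\tfrac1kN_k\big).$$
This operator has compact resolvent, and $L_{D_k}\le L$ at levels $n\le m$. Averaging the two summands gives the first of the inequalities
$$(1-\tfrac1k)L_{T_k}\le L_{D_k}\le\bar L\qquad\text{on }M_n(A),\ n\le m,$$
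and lower semicontinuity gives the second. Thus $\sup_kL_{D_k}=\bar L$ at these levels.

Finally we separate the spectra, in the manner of [CI]. Double each representation once more, and put
$$D=\bigoplus_k\begin{pmatrix}k&D_k\\D_k&-k\end{pmatrix}.$$
The square of the $k$-th block is $k^2+D_k^2$, so $D$ has compact resolvent. The diagonal entries do not affect commutators, so $L_D=\sup_kL_{D_k}$. ∎

**6.4 Corollary.** *A $*$-invariant Lip-norm on $\mathcal A$ is the commutator seminorm of a spectral triple if and only if it satisfies the conditions of Theorem 5.1.*

For example, the Lip-norms $\sup_{g\ne e}\|\alpha_g(a)-a\|/\ell(g)$ of [R1], defined by ergodic actions of compact groups, are all given exactly by spectral triples.

## 7. A matrix Lip-norm with no spectral triple

We conclude by showing that in Theorem 6.2 one cannot always take $m=\infty$.

**7.1 Theorem.** *There is a lower semicontinuous Leibniz matrix Lip-norm $L$ for which no self-adjoint operator $D$ with compact resolvent, in any non-zero representation, satisfies $L_D\le L$ at all levels.*

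The building blocks are the Cuntz algebras [Cu]. Recall that $\mathcal O_n$ is the universal $C^*$-algebra generated by isometries $s_1,\dots,s_n$ with $\sum s_is_i^*=1$. It is nuclear, and the products $s_\mu s_\nu^*$, for words $\mu,\nu$, span a dense subspace. Let $x$ be the column with entries $s_1,\dots,s_n$. The point of the next lemma is that its constants do not depend on $n$.

**7.2 Lemma.** *On $\mathcal O_n$ there are a state $\omega$, finite-rank unital completely positive maps $\Phi_j:\mathcal O_n\to\mathcal O_n$, and seminorms $K$ and $M$, each a supremum of seminorms $L_T$ with $T$ bounded, such that*
$$K(x)\le3,\qquad M(x)\le1,$$
*and, for $a\in\mathcal O_n$,*
$$\|a-\omega(a)1\|\le2K(a),\qquad\|\Phi_j(a)-a\|\le2^{-j}M(a).$$
*If $M$ is extended to a minimal tensor product $\mathcal O_n\otimes B$ by using the operators $T\otimes1$, then the last inequality holds there for $\Phi_j\otimes\mathrm{id}$.*

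*Proof.* Fix a faithful representation $\pi$. For each unit vector $\xi$ choose a unitary $U$ with $U\pi(s_1)\xi=\xi$, such that $U-1$ has rank at most $2$. Define a representation $\sigma_\xi$ by $\sigma_\xi(s_i)=U\pi(s_i)$, and set
$$K(a)=\sup_\xi\|\pi(a)-\sigma_\xi(a)\|.$$
With $\|\cdot\|_2$ the Hilbert–Schmidt norm,
$$\|\pi(x)-\sigma_\xi(x)\|^2\le\sum_i\|(U-1)\pi(s_i)\|_2^2=\|U-1\|_2^2\le8.$$
So $K(x)\le3$.

We have $\sigma_\xi(s_1)^*\xi=\xi$, and $\sigma_\xi(s_i)^*\xi=0$ for $i>1$. Hence the state $\omega=\langle\sigma_\xi(\cdot)\xi,\xi\rangle$ does not depend on $\xi$. The numerical radius of $\pi(a)-\omega(a)1$ is therefore at most $K(a)$, and its norm is at most $2K(a)$.

By nuclearity there are finite-rank unital completely positive maps $\Phi_j$ converging pointwise to the identity. Write $\pi\circ\Phi_j=V_j^*\tau_j(\cdot)V_j$, with $\tau_j$ a representation and $V_j$ an isometry. Put $\delta_j(a)=\tau_j(a)V_j-V_j\pi(a)$. Then $V_j^*\delta_j(a)=\pi(\Phi_j(a)-a)$, and
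$$\delta_j(a)^*\delta_j(a)=\pi\big(\Phi_j(a^*a)-\Phi_j(a)^*a-a^*\Phi_j(a)+a^*a\big)\to0.$$
Pass to a subsequence for which $\sum_i(\|\delta_j(s_i)\|+\|\delta_j(s_i^*)\|)\le2^{-j}$, and set
$$M(a)=\sup_j2^j\big(\|\delta_j(a)\|\vee\|\delta_j(a^*)\|\big).$$
The $j$-th term is $L_T$ for $T=2^j\left(\begin{smallmatrix}0&V_j^*\\V_j&0\end{smallmatrix}\right)$ in the representation $\pi\oplus\tau_j$. Clearly $M(x)\le1$. The formula for $V_j^*\delta_j$ persists after tensoring, and it gives the remaining assertions. ∎

*Proof of Theorem 7.1.* We will choose integers $n_k$ and numbers $\lambda_k\ge1$. Let $A=\bigotimes_{k\ge1}\mathcal O_{n_k}$, and let $\mathcal A$ be the $*$-algebra generated by the isometries of all the factors. Let $x_k,\omega_k,K_k,M_k$ be the data of Lemma 7.2 for the $k$-th factor, with the seminorms extended to $A$ by using the operators $T\otimes1$. Set
$$L=\sup_k\,(\lambda_kK_k\vee M_k).$$
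This is lower semicontinuous and Leibniz, and $L(x_k)\le3\lambda_k$. In particular it is finite on matrices over $\mathcal A$.

We choose the parameters inductively. Let $A_{k-1}$ be the tensor product of the first $k-1$ factors, with $A_0=\mathbb C$. By tensoring suitable maps $\Phi_j$ we obtain a finite-rank unital completely positive map $\Theta_k$ on $A_{k-1}$ such that
$$\|(\Theta_k\otimes\mathrm{id})(a)-a\|\le2^{-k}L(a),$$
whatever the later choices may be. Write $\Theta_k=\sum_rf_r(\cdot)b_r$, a finite sum. Put
$$\lambda_k=2^{k+1}\sum_r\|f_r\|\,\|b_r\|\ \ge\ 2^{k+1},$$
and then choose $n_k\ge\lambda_k^2$.

We check that $L$ is a matrix Lip-norm. Let $E_k:A\to A_k$ apply the states $\omega_j$ to all the factors with $j>k$. Let $a\in\mathcal A$ with $L(a)\le1$. The element $a_r=(f_r\otimes\mathrm{id})(E_ka)$ of $\mathcal O_{n_k}$ is a slice of $a$ by a functional of norm $\|f_r\|$. So $K_k(a_r)\le\|f_r\|/\lambda_k$, and Lemma 7.2 gives
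$$\|(\Theta_k\otimes\mathrm{id})(E_ka-E_{k-1}a)\|=\Big\|\sum_rb_r\otimes(a_r-\omega_k(a_r)1)\Big\|\le2^{-k}.$$
Since $\Theta_k\otimes\mathrm{id}$ commutes with $E_k$ and $E_{k-1}$, it follows that $\|E_ka-E_{k-1}a\|\le3\cdot2^{-k}$. Summing over the tail gives $\|a-E_ka\|\le3\cdot2^{-k}$ for all $k\ge0$.

The case $k=0$ shows that the unit ball of $L$ in $\mathcal A$ is bounded modulo scalars. For each $k$, this ball lies within $4\cdot2^{-k}$ of the finite-dimensional range of $\Theta_{k+1}$. So it is totally bounded modulo scalars.

Suppose now that $D$ has compact resolvent and that $L_D\le L$ at all levels, in a representation $\pi$. After subtracting a scalar from $D$, we can find a unit vector $v$ with $Dv=0$. For the isometries $s_i$ of the $k$-th factor, the vectors $v_i=\pi(s_i)v$ are orthonormal, and
$$\sum_{i=1}^{n_k}\|Dv_i\|^2=\|[D,\pi(x_k)]v\|^2\le9\lambda_k^2\le9n_k.$$
Let $p$ be the spectral projection of $D$ for $[-4,4]$. It has finite rank, and
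$$\sum_{i=1}^{n_k}\|Dv_i\|^2\ge16\sum_{i=1}^{n_k}\|(1-p)v_i\|^2\ge16(n_k-\operatorname{rank}p).$$
Since $n_k\to\infty$, this is a contradiction. ∎
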